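\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\qed{\hfill\mbox{\rule{0.5em}{0.5em}}}
\def\proof{\noindent{\it Proof.\ }}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\Q}{{\mathsf Q}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\stackrel{{\mathbb P}}{\to}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Random Simplicial Complex Growth Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A simplicial complex on $N$ vertices is grown by adding, one at a time, a uniformly chosen simplex whose boundary is already present. The $1$-skeleton follows the graph model of Farber, Gnedin and Mannan, and in continuous time the process is exponential last passage percolation on the hypercube. We prove that the passage time across the $n$-cube, centred at $n(\log n+\log\log n+o(1))$ and not scaled, has a Gumbel limit. We deduce that in the bulk of the process the complex is filled one dimension at a time, with an explicit fluid limit, and find its Betti numbers to first order over all fields at once: at almost every step a single degree carries nearly all the homology. The early stages are quite different. When $xN$ vertices are present there is homology in every fixed degree $k\geq1$, of rank asymptotic to an explicit multiple of $N^k(\log N)^{2^{k+1}-2}$.
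\end{abstract}

\section{The simplicial model}

We study a simplicial complex which grows by uniform sampling from a pool of available simplices. Farber, Gnedin and Mannan \cite{FGM} introduced this mechanism for graphs and proved limit theorems for the number of edges. They gave the simplicial process as their motivation and left it open. Here we treat that process with no restriction on the dimension, and determine its topology as well as the face counts.

The rules are the following. A simplex is a nonempty subset of $[N]=\{1,\dots,N\}$. It is called {\it occupied} if it belongs to the current complex, and {\it virtual} if it is not occupied but all its nonempty proper subsets are. The virtual simplices form the pool. Starting from the empty complex, at each step one element of the pool is picked uniformly and becomes occupied. After $2^N-1$ steps the full simplex is obtained. Recording only the steps which add a vertex or an edge gives the model of \cite{FGM}.

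Call the collection of $n$-element sets the $n$th {\it layer}. Almost all steps concern layers with $n\asymp N$, and we refer to these as the bulk. Our central result is that, in the natural continuous time, an $n$-set enters the pool within $O(1)$ of a deterministic moment $m_n$. The fluctuations are Gumbel, and asymptotically independent for different sets (Theorems \ref{T1} and \ref{T2}). Since $m_{n+1}-m_n\sim\log n$, the layers are filled one after another, and locally the process looks like a succession of Linial--Meshulam processes \cite{LM,MW}. From this we obtain the fluid limit of the pool and the Betti numbers in the bulk (Theorems \ref{T3} and \ref{T4}).

The main time scale of \cite{FGM}, when a positive fraction of the vertices is still virtual, is only an early stage for the complex. In Theorem \ref{T5} we find the Betti numbers at this stage. All of them, in fixed positive degrees, tend to infinity. In this the model departs from the standard random complexes, where rational homology vanishes below a critical dimension \cite{CF,Kahle}. The continuous time axis may be pictured as
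$$
\underbrace{t\asymp1}_{\substack{\text{vertices arrive,}\\ \text{homology in all fixed degrees}}}
\cdots\quad
\underbrace{t=m_n+O(1)}_{\text{layer $n$ is filled}}\quad
\underbrace{\cdots\cdots\cdots}_{\text{gap}\,\sim\,\log n}\quad
\underbrace{t=m_{n+1}+O(1)}_{\text{layer $n+1$ is filled}}\quad\cdots
$$

Theorem \ref{T1} is a statement about last passage percolation on the Boolean lattice. This model has been considered on general posets in \cite{AC,RS}. Reese and Sethuraman \cite{RS} bound the variance of the passage time by its mean, which here is of the order $n\log n$. We show that the variance converges to $\pi^2/6$. We know of no earlier limit law or tightness result for this passage time. For oriented {\it first} passage percolation on the hypercube the leading order was found by Fill and Pemantle \cite{FP}, and the limit law, a randomly shifted Gumbel, by Kistler, Schertzer and Schmidt \cite{KSS}. Those proofs use moments of the number of light paths. In our case a heavy path has a large cluster of heavy modifications, so we count only the locally optimal paths. Log-concavity then turns crude estimates of this count into sharp ones, and shows that no random shift occurs.

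{\it Notation:} $\toP$ is convergence in probability, and `whp' means with probability tending to one. Constants $C,c_0>0$ may change from line to line. We write $b_i(K;{\mathbb F})$ for the reduced Betti numbers over a field ${\mathbb F}$, and $\sigma\pm v$ for the set $\sigma$ with vertex $v$ added or removed.

\section{A last passage model}

Attach independent unit exponential weights $\omega_\sigma$ to the nonempty finite sets of positive integers, and let $\omega_\sigma$ be the time that $\sigma$ spends in the pool. Then $\sigma$ becomes virtual at time $M(\sigma)$ and occupied at time $T(\sigma)$, where
$$
M(\sigma)=\max_{v\in\sigma}T(\sigma-v),\qquad T(\sigma)=M(\sigma)+\omega_\sigma,\qquad T(\varnothing)=0.
$$
By the lack of memory, the jump chain of $K_t:=\{\varnothing\neq\sigma\subseteq[N]:T(\sigma)\leq t\}$ is our growth process. Unfolding the recursion,
$$
M_n:=M([n])=\max_\gamma\,(\omega_{\gamma_1}+\cdots+\omega_{\gamma_{n-1}}),
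$$
where the maximum is over the $n!$ chains $\varnothing=\gamma_0\subset\gamma_1\subset\cdots\subset\gamma_n=[n]$ with $|\gamma_i|=i$. The optimal chain is almost surely unique, and is uniformly distributed.

We single out the {\it reference chain} $\gamma_i=[i]$ and put
$$
w_i:=\omega_{[i]},\qquad W(i,j):=w_{i+1}+\cdots+w_{j-1},\qquad W_n:=W(0,n).
$$
Let $\Gamma$ be the event that the reference chain is optimal for $M_n$. If $A$ is a property of the sequence of weights along a chain, then by symmetry
\begin{equation}\label{sym}
\prob[\text{the optimal chain has property }A]=n!\,\prob[\Gamma\cap A].
\end{equation}

Three standard facts will be used.
\begin{itemize}
\item[(i)] {\it Harris' inequality} \cite{Harris}. Under a product measure, events which in each coordinate are monotone in the same direction are positively correlated.
\item[(ii)] {\it Pr\'ekopa's theorem} \cite{Prekopa}. Integrating out some variables of a log-concave function gives a log-concave function. Thus a sum of independent exponential variables, conditioned on a convex event, has a log-concave density.
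\item[(iii)] If log-concave densities $f_n$ converge in distribution to a continuous density $f$, then $\sup_x e^{a|x|}|f_n(x)-f(x)|\to0$ for some $a>0$ (\cite{CS}, Proposition 2).
\end{itemize}
The event $\Gamma$ is a convex cone, as emphasised in \cite{AC}. By (\ref{sym}), $M_n$ has the law of $W_n$ given $\Gamma$. Hence $M_n$ has a log-concave density for $n\geq2$.

\section{Locally optimal chains}\label{Local}

In Sections \ref{Local}--\ref{Gumbel} the integer $n$ is large, and
$$
\ell:=\log n,\qquad L:=\lceil\ell^8\rceil,\qquad \eta:=\ell^{-1/3},\qquad \delta:=\ell^{-1/4},\qquad h:=\ell^{1/3}.
$$
For $j\geq i+2$ consider the saturated chains from $[i]$ to $[j]$ which meet the reference chain only at the ends. Let $D(i,j)$ be the largest weight of such a detour, the ends not being counted. It is independent of the sequence $w=(w_1,w_2,\dots)$ and stochastically smaller than $M_{j-i}$. Call the interval $(i,j)$ {\it bad} if $D(i,j)>W(i,j)$, and {\it short} if $j-i\leq L$. Then $\Gamma$ says that no interval in $[0,n]$ is bad. We approximate it using the events
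$$
\Lambda(a,b):=\{\text{no short interval in $[a,b]$ is bad}\},\qquad \Lambda_d:=\Lambda(0,d).
$$
The event that $(i,j)$ is not bad involves only the sets strictly between $[i]$ and $[j]$. It is convex, increasing in $w$ and decreasing in all other weights.

Let $\Q_z$ be the measure under which the $w_i$ have rate $z$, everything else being unchanged. Suppose $1/(10\ell)<z<10/\ell$ and a short interval has $r$ interior points. It has at most $(r+1)!\leq L^r$ detours. Comparing both $D$ and $W$ with $r\ell^{1/4}$, and using $\me\,e^{\omega/2}=2$, we get
\begin{equation}\label{bad}
\Q_z[\text{the interval is bad}]\leq\big(2Le^{-\ell^{1/4}/2}\big)^r+\frac{(zr\ell^{1/4})^r}{r!}\leq\eta^{2r}.
\end{equation}

\paragraph{A renewal expansion.}
For complex $z$ with $1/(10\ell)<{\rm Re}\,z<10/\ell$ and $|z|<2\,{\rm Re}\,z$ put $p_0(z)=1$ and
$$
p_d(z):=\int\prob[\Lambda_d\,|\,w]\prod_{i=1}^{d-1}ze^{-zw_i}\,{\rm d}w_i,
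$$
which equals $\Q_z[\Lambda_d]$ for real $z$. We claim that there is an analytic function $\rho$ such that, uniformly in $z$ and $d$,
\begin{equation}\label{power}
p_d(z)=(1+O(\eta))\,\rho(z)^d,\qquad \rho(z)=1+O(\eta).
\end{equation}

The argument is a rudimentary form of the lace expansion \cite{BS}. The indicator of $\Lambda_d$ is the sum of $(-1)^{|{\cal I}|}$ over all families ${\cal I}$ of bad short intervals in $[0,d]$. Cut $[0,d]$ at the integers which are interior to no member of ${\cal I}$. The pieces involve disjoint sets of weights, so
$$
\sum_{d\geq0}p_d(z)\zeta^d=\frac1{1-u(\zeta)},\qquad u(\zeta)=\zeta+\sum_{r\geq1}u_r\zeta^{r+1}.
$$
Here $u_r$ is the integral of $U_r:=\sum(-1)^{|{\cal I}|}$, where ${\cal I}$ runs over the families of bad short intervals in $[0,r+1]$ whose interiors cover $[r]$. By inclusion--exclusion over the uncovered points, $U_r$ is a signed sum of $2^r$ indicators, so $|U_r|\leq2^r$.

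If $U_r\neq0$, a cover exists. The alternate members of a minimal cover have disjoint sets of interior points. So some bad short intervals with disjoint interiors cover at least $r/2$ points. There are at most $3^r$ such families of intervals, hence by (\ref{bad}) and independence $\Q_{{\rm Re}\,z}[U_r\neq0]\leq(3\eta)^r$. The modulus of the complex density is at most $2^r$ times the density for ${\rm Re}\,z$. Thus $|u_r|\leq(12\eta)^r$, and $u(\zeta)=\zeta+O(\eta)$ for $|\zeta|\leq3$.

By Rouch\'e's theorem $1-u$ has exactly one zero $1/\rho(z)=1+O(\eta)$ in the disc $|\zeta|\leq2$. It is simple, hence analytic in $z$, and $u'=1+O(\eta)$ there. On the circle $|\zeta|=2$ we have $(1-u)^{-1}=(1-\zeta)^{-1}+O(\eta)$, and $\zeta^{-d-1}(1-\zeta)^{-1}$ integrates to zero. The residue theorem gives $p_d=\rho^{d+1}/u'(1/\rho)+O(\eta2^{-d})$, which proves (\ref{power}).

\paragraph{The choice of tilt.}
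Let $\kappa(z):=\log(\rho(z)/z)$. By Cauchy's estimates,
\begin{equation}\label{kappa}
-\kappa'(z)=\frac{1+O(\eta)}{z},\qquad\kappa''(z)=\frac{1+O(\eta)}{z^2},\qquad \frac1{4\ell}\leq z\leq\frac3\ell .
\end{equation}
In this range $-(1-z)\kappa'(z)-\kappa(z)=(1+o(1))/z$. So this function takes the value $n^{-1}\log n!$ at some point $\eps\sim1/\ell$. From now on $\rho$ and $\kappa$ without an argument are evaluated at $\eps$, and
$$
\lambda:=1-\eps,\qquad s:=-\kappa'(\eps),\qquad c:=\lambda^{-1}\log(n/\eps),\qquad\nu:=\sqrt n/\eps .
$$
The equation defining $\eps$ will only be needed in the weak form
\begin{equation}\label{balance}
n!\,e^{n\kappa}=e^{\lambda sn+O(\ell)}.
\end{equation}
With Stirling's formula this gives
\begin{equation}\label{sc}
c=\ell+\log\ell+1+o(1),\qquad s=c-1+o(1).
\end{equation}

Write $\Q:=\Q_\eps$ and $\Q^d:=\Q[\,\cdot\,|\,\Lambda_d]$, with expectation $\me^d$. For an event $A$ determined by the weights of the proper subsets of $[d]$, the change of measure reads
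\begin{equation}\label{tilt}
d!\,\prob[\Lambda_d\cap A]=Z_d\,\me^d[e^{-\lambda W_d};A],\qquad Z_d:=d!\,\eps^{1-d}p_d(\eps)\sim\eps\,d!\,e^{d\kappa}.
\end{equation}
If $A$ is determined by the sets strictly between $[i]$ and $[j]$, where $j\leq n$, then (\ref{power}) and the inclusion $\Lambda_n\subseteq\Lambda(0,i)\cap\Lambda(i,j)\cap\Lambda(j,n)$ give
\begin{equation}\label{restrict}
\Q^n[A]\leq2\,\Q[A\,|\,\Lambda(i,j)].
\end{equation}
Again from (\ref{power}), for $|\theta|\leq\eps/2$,
$$
\me^d[e^{\theta W_d}]=(1+O(\eta))(1-\theta/\eps)\exp\{d(\kappa(\eps-\theta)-\kappa(\eps))\}.
$$
Take $\theta=x\eps/\sqrt d$ and apply (\ref{kappa}). If $d\sim n$, it follows that $(W_d-sd)/\nu$ is asymptotically standard normal under $\Q^d$. By (ii) and (iii),
\begin{equation}\label{dens}
\text{for $d\sim n$ the density of $W_d$ under $\Q^d$ is at most $C/\nu$.}
\end{equation}
For arbitrary $d\geq1$ the choice $x=\pm1/2$ yields $\Q^d[|W_d-sd|>\ell^3\sqrt d]\leq Ce^{-\ell^2/4}$. Hence by (\ref{restrict}) the event
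$$
\cR:=\{|W(i,j)-s(j-i)|\leq\ell^3\sqrt{j-i}\ \text{ for all }0\leq i<j\leq n\}
$$
satisfies
\begin{equation}\label{reg}
\Q^n[\cR^c]\leq Cn^2e^{-\ell^2/4}.
\end{equation}

\section{Two barriers}

Near its ends a chain has too few alternatives to realise all the fluctuations which are typical under $\Q^n$. As for branching Brownian motion \cite{Bramson}, this is accounted for by a barrier. Let
$$
B(\theta):=\{w_1+\cdots+w_j\leq cj+\theta(j+h)\ \text{ for }1\leq j\leq L\},\qquad\beta(\theta):=\Q^{2L}[B(\theta)],
$$
and $\beta:=\beta(0)$. We shall use a high barrier and a low one,
$$
B^+:=B(\delta),\qquad B^-:=B(-\delta)\cap\{w_1\geq\log\ell\}.
$$
Let $A^\pm$ be the event that both $(w_1,\dots,w_L)$ and $(w_{n-1},\dots,w_{n-L})$ satisfy $B^\pm$. The two ends play the same role, because the reflection $\sigma\mapsto\{n+1-v:v\in[n]\setminus\sigma\}$ reverses inclusion and preserves the reference chain.

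There are at most $n^j$ initial segments of length $j$, and $\me\,e^{\lambda\omega}=1/\eps$. So the probability that some chain violates $B^+$ is at most
$$
\sum_{j=1}^L(n/\eps)^je^{-\lambda(cj+\delta h)}=Le^{-\lambda\ell^{1/12}}\to0 .
$$
Thus
\begin{equation}\label{high}
\text{whp the optimal chain has property $A^+$.}
\end{equation}

\paragraph{The two barriers are equally likely.}
We begin with a crude bound, obtained by a ballot argument in the manner of \cite{Takacs}:
\begin{equation}\label{ballot}
\beta(-1/2)\geq1/(8c).
\end{equation}
Put $X_j=(c-1/2)j-(w_1+\cdots+w_j)$, $Y_i=\min_{i\leq j<n}X_j$ and $H_i=Y_{i+1}-X_i$. The positive part of $H_i$ equals $Y_{i+1}-Y_i$, and $Y_0\leq0$. For $n'=\lfloor n/2\rfloor$ we have on $\cR$, by (\ref{sc}),
$$
\sum_{0\leq i<n'}H_i^+\geq Y_{n'}\geq(1/2-o(1))\,n'.
$$
Hence $\me^n[H_i^+]\geq1/3$ for some $i<n'$. Under $\Q^n$, given all other weights, $w_{i+1}$ is a shifted exponential variable with density at most $\eps$, while $H_i+w_{i+1}$ is fixed. So the values $H_i\leq h$ contribute at most $\eps h^2=o(1)$ to this mean. As $H_i\leq c$, we get $\Q^n[H_i>h]\geq1/(4c)$. When $H_i>h$ the sequence $(w_{i+1},\dots,w_{i+L})$ satisfies $B(-1/2)$. Now (\ref{restrict}) for the interval $(i,i+2L)$ gives (\ref{ballot}).

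The inequalities defining $B(\theta)$ are linear jointly in $\theta$ and the weights. By (ii), $\log\beta(\theta)$ is concave. Therefore
$$
0\leq\log\frac{\beta(\delta)}{\beta(-\delta)}\leq\frac{2\delta}{1/2-\delta}\,\log\frac{\beta(-\delta)}{\beta(-1/2)}\leq5\delta\log(8c)\to0 .
$$
It remains to deal with the condition on $w_1$. Increase $w_1$ by a multiple of $\log\ell$ not exceeding $\delta h$. These shifts take $\Lambda_{2L}\cap B(-\delta)\cap\{w_1<\log\ell\}$ to disjoint subsets of $\Lambda_{2L}\cap B(0)$, and reduce the $\Q$-density by a factor of at most $2$. Their number tends to infinity, so this event has $\Q^{2L}$-probability $o(\beta)$. Altogether,
\begin{equation}\label{equal}
\Q^{2L}[B^+]\sim\Q^{2L}[B^-]\sim\beta\geq1/(8c).
\end{equation}

\paragraph{The mean number of heavy chains.}
Let $\Lambda^*:=\Lambda(0,2L)\cap\Lambda(2L,n-2L)\cap\Lambda(n-2L,n)$. Then $\Lambda_n=\Lambda^*\cap J$, where $J$ says that no short interval with $2L$ or $n-2L$ in its interior is bad. By (\ref{bad}), $\Q[J^c]\leq2\sum_r r\eta^{2r}=o(1)$. The event $J$ does not involve the $2L$ weights which determine $A^\pm$. Conditioning on these weights and applying (i) to the rest, we find
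$$
\Q[A^\pm\cap\Lambda_n]=(1-o(1))\,\Q[A^\pm\cap\Lambda^*].
$$
With (\ref{power}) and (\ref{equal}) this gives $\Q^n[A^\pm]\sim\beta^2$. It also shows that $\Q^n[\,\cdot\,|A^\pm]$ is within $o(1)$ in total variation of $\Q[\,\cdot\,|A^\pm\cap\Lambda^*]$. Under the latter measure, $W(2L,n-2L)$ has the law of $W_{n-4L}$ under $\Q^{n-4L}$. The remaining terms of $W_n$ add up to $o(\nu)$ on $\cR$, and $\Q^n[\cR^c|A^\pm]\to0$. Thus $(W_n-sn)/\nu$ is asymptotically standard normal under $\Q^n[\,\cdot\,|A^\pm]$. Since $A^\pm\cap\Lambda_n$ is convex, (ii) and (iii) show that the densities converge uniformly.

Define the centring constant $m_n$ by
\begin{equation}\label{mn}
e^{\lambda m_n}=\frac{Z_n\beta^2}{\nu\sqrt{2\pi}} .
\end{equation}
By (\ref{balance}) and (\ref{equal}), $m_n=sn+O(\ell)=sn+o(\nu)$. Substituting the local limit in (\ref{tilt}) and using dominated convergence, we obtain for each fixed $x$
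\begin{equation}\label{intensity}
n!\,\prob[\Lambda_n\cap A^\pm\cap\{W_n>m_n+x\}]\to e^{-x}.
\end{equation}
The limit is unchanged if the event is intersected with $\cR$. Indeed, by (\ref{tilt}) and (\ref{reg}) the loss is at most $C\nu\beta^{-2}\Q^n[\cR^c]=o(1)$.

\paragraph{The low barrier excludes long detours.}
For fixed $x$ we claim that
\begin{equation}\label{long}
\sum_{L<j-i<n}\prob[(i,j)\text{ is bad}\,|\,w]\to0\quad\text{uniformly on }A^-\cap\cR\cap\{W_n>m_n+x\},
\end{equation}
where the sum is over intervals in $[0,n]$. Let $d=j-i$, $r=n-d$ and $y=W(i,j)$. An optimal chain is locally optimal, so by (\ref{sym}) and (\ref{tilt}) the summand does not exceed
$$
\prob[M_d>y]\leq Z_d\,\me^d[e^{-\lambda W_d};W_d>y].
$$

Suppose first that $1\leq r\leq L$. The sum $y$ is obtained from $W_n$ by deleting $r$ terms at the ends, so $A^-$ implies $y\geq m_n+x-cr+\delta(r+h)$. Also $Z_d/Z_n\sim(n\rho/\eps)^{-r}=\rho^{-r}e^{-\lambda cr}$. By (\ref{dens}) and (\ref{mn}) the summand is at most
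$$
C\nu^{-1}Z_de^{-\lambda y}\leq C\beta^{-2}\rho^{-r}e^{-\lambda\delta(r+h)}\leq C\ell^2e^{-\lambda\ell^{1/12}},
$$
where we used $|\log\rho|=O(\eta)=o(\delta)$. There are $O(L^2)$ such intervals, so their total is $o(1)$.

For the other intervals $\mu:=\min(d,r)>L$. Here $y\geq sd-O(\ell^3\sqrt\mu)=sd-O(\mu/\ell)$. For $d\leq r$ this is part of $\cR$. For $d>r$ it follows from $\cR$ and the identity $y=W_n-W(0,i+1)-W(j-1,n)$, since $W_n\geq sn-O(\ell)$. By (\ref{balance}) and Stirling's formula,
$$
Z_de^{-\lambda sd}\leq e^{O(\ell)}\,d!\,(n!)^{-d/n}\leq e^{O(\ell)}(1-r/n)^d\leq e^{O(\ell)-\mu/2}.
$$
So each of these at most $n^2$ summands is bounded by $Z_de^{-\lambda y}\leq e^{-L/3}$, and (\ref{long}) follows.

\section{Gumbel fluctuations}\label{Gumbel}

Let $G(x):=\exp(-e^{-x})$.

\begin{theorem}\label{T1}
There is an increasing sequence $(m_n)$ with
$$
m_n=n(\log n+\log\log n+o(1)),\qquad m_{n+1}-m_n=\log n+\log\log n+1+o(1),
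$$
such that, as $n\to\infty$,
$$
\prob[M_n-m_n\leq x]\to G(x),\qquad x\in{\mathbb R}.
$$
Moreover, $\prob[|M_n-m_n|>u]\leq Ce^{-c_0u}$ for all $n$ and $u>0$. In particular, ${\rm Var}[M_n]\to\pi^2/6$.
\end{theorem}

\proof
Take $m_n$ from (\ref{mn}) for large $n$, and let $G_n$ be the distribution function of $M_n-m_n$. We shall derive a differential equation for its limit. Fix $x<x'$ and let $I=\{x<W_n-m_n\leq x'\}$. By (\ref{sym}), $G_n(x')-G_n(x)=n!\,\prob[\Gamma\cap I]$.

For an upper bound, define the {\it tube} as the collection of sets lying strictly between $[i]$ and $[j]$ for some short interval in $[0,n]$. A $k$-set in the tube is contained in $[k+L]$. Using the reflection for $k>n/2$, a uniform chain meets the tube with probability at most
$$
2\sum_{1\leq k\leq n/2}\left(\frac{k+L}n\right)^k=o(1).
$$
As the optimal chain is uniform, the largest weight $M'$ of a chain avoiding the tube equals $M_n$ whp. On $\Gamma\cap I$ we have $M'\leq m_n+x'$, and $M'$ is independent of $\Lambda_n\cap A^+\cap I$. By (\ref{high}) and (\ref{intensity}),
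\begin{align}
G_n(x')-G_n(x)&\leq n!\,\prob[\Lambda_n\cap A^+\cap I]\;\prob[M'\leq m_n+x']+o(1)\nonumber\\
&=(e^{-x}-e^{-x'})\,G_n(x')+o(1).\label{upper}
\end{align}

For a lower bound, condition on $w\in A^-\cap\cR\cap I$. Then $\Gamma$ is implied by three events together: $\Lambda_n$, the absence of bad intervals with $L<j-i<n$, and $D(0,n)\leq m_n+x$. All three are decreasing in the remaining weights. The second has conditional probability $1-o(1)$ by (\ref{long}), and the third at least $G_n(x)$. By (i) and (\ref{intensity}),
\begin{equation}\label{lower}
G_n(x')-G_n(x)\geq n!\,\prob[\Gamma\cap A^-\cap I]\geq(e^{-x}-e^{-x'})\,G_n(x)-o(1).
\end{equation}

Let $G_\infty$ be a pointwise limit of a subsequence of $(G_n)$. By (\ref{upper}) and (\ref{lower}) it is continuous and solves $G_\infty'=e^{-x}G_\infty$. By (\ref{high}) and (\ref{intensity}), $1-G_\infty(x)\leq e^{-x}$. Hence $G_\infty=G$. The tail bound follows from log-concavity and (iii), and the asymptotics of $m_n$ from (\ref{sc}).

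To find the increments, keep $\ell,L,\eps$ and the parameters derived from them as chosen for $n$, and repeat the argument for $M_{n+1}$. Relation (\ref{balance}) remains true with $n+1$ in place of $n$. So does $e^{\lambda c}=n/\eps$, up to a factor $1+O(1/n)$ which is never raised to a power above $L$. We conclude that $M_{n+1}-m'$ has the limit law $G$, where
$$
\lambda(m'-m_n)=\log(Z_{n+1}/Z_n)+o(1)=\lambda c+o(1).
$$
Thus $m_{n+1}=m'+o(1)=m_n+c+o(1)$. Finitely many initial terms can be chosen freely to make the sequence increasing.
\qed

\medskip
Two $n$-sets may have as many as half of their subsets in common. Still, their passage times decouple.

\begin{theorem}\label{T2}
Fix $r$, and for each $n$ let $\sigma_1,\dots,\sigma_r$ be arbitrary distinct $n$-sets. As $n\to\infty$, the variables $M(\sigma_i)-m_n$ converge jointly to independent variables with distribution function $G$. The variables $T(\sigma_i)-m_n$ converge jointly to independent variables with distribution function
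$$
F(x):=\int_0^\infty G(x-u)e^{-u}\,{\rm d}u .
$$
\end{theorem}

\proof
Summing (\ref{lower}) over a fine partition of a long interval shows that whp the optimal chain has property $A^-$. In particular, its last weight tends to infinity in probability.

Let ${\cal F}$ be generated by the weights of the sets with at most $n-2$ elements. For the facets $\tau=\sigma-v$ of an $n$-set $\sigma$, the variables $R_\tau:=M(\tau)-m_n$ are ${\cal F}$-measurable, and $M(\sigma)-m_n=\max_\tau(R_\tau+\omega_\tau)$. Let $\tau^*$ be the first facet maximising $R_\tau$. We claim that $R_{\tau^*}\toP-\infty$.

If not, by tightness of $M(\sigma)-m_n$ there is a constant $a>0$ such that the event
$$
\{R_{\tau^*}>-a\}\cap\{R_\tau+\omega_\tau\leq a\text{ for all }\tau\neq\tau^*\}
$$
has probability bounded away from zero along a subsequence. Independently of it, $2a<\omega_{\tau^*}<3a$ holds with a fixed positive probability. When both occur the last weight of the optimal chain is below $3a$, a contradiction.

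The claim implies that, with $\Xi:=\sum_\tau e^{R_\tau}$,
$$
\prob[M(\sigma)-m_n\leq x\,|\,{\cal F}]=\prod_\tau(1-e^{R_\tau-x})^+=\exp(-e^{-x}\Xi)+o_\prob(1).
$$
Taking expectations and using Theorem \ref{T1}, the Laplace transform of $\Xi$ converges to that of the constant $1$. Hence $\Xi\toP1$, and the conditional probability converges to $G(x)$ in probability.

Two distinct $n$-sets share at most one facet. By symmetry, omitting the shared facets from the maximum changes $M(\sigma_i)$ with probability at most $r/n$. The reduced maxima are conditionally independent given ${\cal F}$, and their conditional laws converge to $G$ in probability. This proves the first assertion. The second follows because the weights $\omega_{\sigma_i}$ are independent of each other and of all $M(\sigma_j)$.
\qed

\section{The fluid limit}

We return to counting steps. In this section and the next, $n/N\to\alpha\in(0,1)$, $\cN:=\binom Nn$, and $K$ is the complex obtained after
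$$
\sum_{j=1}^{n-1}\binom Nj+(y+o(1))\,\cN
$$
steps, where the number of steps is deterministic and $y\in(0,1)$. Call a set {\it displaced} if it has fewer than $n$ vertices and is not occupied, or has more than $n$ vertices and is occupied or virtual. Let $E_j(z):=\int_1^\infty e^{-zu}u^{-j}\,{\rm d}u$ be the exponential integrals.

\begin{theorem}\label{T3}
As $N\to\infty$, the number of displaced sets for $K$ is $o_\prob(\cN)$, and the number of $n$-sets in $K$ is $(y+o_\prob(1))\,\cN$. The size $P$ of the pool satisfies
$$
P/\cN\toP zE_1(z),\qquad\text{where $z>0$ solves }E_2(z)=y.
$$
\end{theorem}

\proof
Consider first $K_t$ at $t=m_n+x$, with $x$ fixed. For large $N$ and all $1\leq j\leq N$ we have $\binom Nj\leq C^{|j-n|}\cN$ and $|m_j-m_n|\geq\frac13|j-n|\log N$. The latter holds since at least half of the increments of $(m_i)$ between $j$ and $n$ have index of the order $N$. The tail bound of Theorem \ref{T1} extends to $T=M+\omega$. So the expected number of displaced sets is at most
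$$
C\cN\sum_{j\neq n}\big(CN^{-c_0}\big)^{|j-n|}=o(\cN).
$$
Theorem \ref{T2} holds for arbitrary sequences of sets, hence uniformly over them. By the case $r=2$ and Chebyshev's inequality, the proportions of $n$-sets with $M(\sigma)\leq t$ and with $T(\sigma)\leq t$ converge in probability to $G(x)$ and $F(x)$.

Now let $x$ solve $F(x)=y$. Counting the faces, for every fixed $a>0$ we have whp
\begin{equation}\label{sandwich}
K_{m_n+x-a}\subseteq K\subseteq K_{m_n+x+a}.
\end{equation}
The two proportions above, and the numbers of displaced sets of either kind, are monotone in time. Letting $a\to0$ gives the first two assertions and $P/\cN\toP G(x)-F(x)$. With $z=e^{-x}$ we have $F(x)=E_2(z)$, and integration by parts gives $e^{-z}-E_2(z)=zE_1(z)$.
\qed

\medskip
Thus the pool swells and drains once per layer, along a curve that does not depend on $\alpha$.

\section{Homology in the bulk}

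By the rank of a family of $j$-sets we mean the dimension over ${\mathbb F}$ of the span of their boundaries, in the augmented chain complex. The family of all $j$-subsets of $[q]$ has rank $\binom{q-1}{j-1}=\frac jq\binom qj$.

\paragraph{Independent selection.}
Let $q$ be odd and $1\leq j\leq q$. Select each $j$-subset of $[q]$ independently with probability $y$, and write the expected rank as $\binom qj\phi_{q,j}(y)$. Then, as $q\to\infty$,
\begin{equation}\label{rank}
\phi_{q,j}(y)\geq\min(y,j/q)-o(1)\quad\text{uniformly in $j$, $y$ and ${\mathbb F}$.}
\end{equation}
To prove this we borrow the argument by which symmetric codes are shown to achieve capacity on the erasure channel \cite{Kudekar,KCP}.

Fix a $j$-set $\pi$, and let $g(y)$ be the probability that its boundary lies in the span of the boundaries of the other selected sets. Then $\phi_{q,j}'=1-g$. The event is increasing. Talagrand's inequality (\cite{Talagrand}, Corollary 1.2) implies
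$$
g'\geq c_0\,g(1-g)\log(1/\iota),
$$
where $c_0$ is absolute and $\iota$ is the largest of the probabilities $\iota_{\pi'}$ that a set $\pi'\neq\pi$ is pivotal. By Bessel's inequality, $y(1-y)\sum\iota_{\pi'}^2\leq1$. The $\iota_{\pi'}$ are constant on the orbits of the stabiliser of $\pi$. These have sizes $\binom ji\binom{q-j}i$ with $1\leq i\leq\min(j,q-j)$, which are at least $q/2$ because $q$ is odd. Hence $\iota\leq2q^{-1/4}$ for $q^{-1/2}\leq y\leq1-q^{-1/2}$, and
$$
\int_0^1g(1-g)\,{\rm d}y=O(1/\log q).
$$
If $g(y)\leq1/2$, then $g\leq2g(1-g)$ on $[0,y]$, so $\phi_{q,j}(y)=y-o(1)$. Otherwise $1-g\leq2g(1-g)$ on $[y,1]$, so $\phi_{q,j}(y)=\phi_{q,j}(1)-o(1)=j/q-o(1)$. This proves (\ref{rank}).

\medskip
Theorem \ref{T2} gives independence for boundedly many sets only. This is enough, because the rank can be bounded from below by looking at a fixed window of vertices.

\begin{theorem}\label{T4}
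As $N\to\infty$,
$$
\frac{b_{n-2}(K;{\mathbb F})}{\cN}\toP(\alpha-y)^+,\qquad
\frac{b_{n-1}(K;{\mathbb F})}{\cN}\toP(y-\alpha)^+,\qquad
\sum_{i\neq n-2,\,n-1}\frac{b_i(K;{\mathbb F})}{\cN}\toP0 .
$$
In each case the supremum of the error over all fields ${\mathbb F}$ tends to zero in probability.
\end{theorem}

\proof
Let $f$ be the number of $n$-sets in $K$, and $R$ their rank. Let $K'$ consist of these sets and all smaller subsets of $[N]$. The only Betti numbers of $K'$ that can be nonzero are
$$
b_{n-2}(K')=\frac nN\,\cN-R,\qquad b_{n-1}(K')=f-R.
$$
Adding a face to a complex changes exactly one Betti number, and by one. Passing through $K\cap K'$, we see that $\sum_i|b_i(K)-b_i(K')|$ is at most the number of displaced sets. By Theorem \ref{T3} it remains to show that $R/\cN\to\min(y,\alpha)$, for all fields simultaneously. The upper bound is clear from the last display. By (\ref{sandwich}), it suffices to prove the lower bound for $K_t$ with $t=m_n+x$ and $F(x)=y$.

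Fix an odd $q$. Group the columns and rows of the boundary matrix according to the part of the set lying outside $[q]$. Under the boundary map this part either stays the same or shrinks, so the matrix is block triangular. The diagonal block of $\tau\subseteq[N]\setminus[q]$ is the boundary matrix of the family
$$
{\cal A}_\tau:=\{\pi\subseteq[q]:|\pi|=n-|\tau|,\ \tau\cup\pi\in K_t\}.
$$
Therefore $R\geq\sum_\tau{\rm rank}\,{\cal A}_\tau$.

For $1\leq j\leq q$, the number of sets $\tau$ of size $n-j$ is asymptotic to $\alpha^j(1-\alpha)^{q-j}\cN$. By Theorem \ref{T2}, any two of the corresponding families are asymptotically independent samples of independent selection with probability $y$. So the empirical distribution of these families converges in probability to the law of independent selection. This is a statement about finitely many frequencies, and does not involve the field. Consequently
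$$
\frac R{\cN}\geq\sum_{j=1}^q\binom qj\alpha^j(1-\alpha)^{q-j}\phi_{q,j}(y)-o_\prob(1),
$$
with one error term for all fields. By (\ref{rank}) and the law of large numbers, the sum is at least $\min(y,\alpha)-o(1)$ as $q\to\infty$.
\qed

\medskip
By the universal coefficient theorem, the torsion subgroup of $\bigoplus_iH_i(K;{\mathbb Z})$ can be generated by $o_\prob(\cN)$ elements. At a step chosen uniformly from all $2^N-1$ we have $n/N\toP1/2$, and $y$ is asymptotically uniform on $(0,1)$. So at such a step, whp, one degree carries a fraction $1-o(1)$ of the total Betti number. This is the counterpart for the growth process of the domination of one Betti number found by Costa and Farber \cite{CF} in the multi-parameter model.

\section{Homology at the early stages}

Finally, we stop the process when the $\lfloor xN\rfloor$th vertex becomes occupied, where $x\in(0,1)$ is fixed, and denote the complex by $K^{(x)}$. Homology is now created by faces which have not yet had time to acquire a coface. A face is slow to acquire one if its subfaces are young, and each subface beyond the first will contribute a logarithmic factor.

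Fix $k\geq1$ and let $m:=2^{k+1}-1$. Let $e_k$ be the number of orderings of the $m$ nonempty subsets of $[k+1]$ that are compatible with inclusion.

\begin{theorem}\label{T5}
As $N\to\infty$, simultaneously for all fields,
$$
\frac{b_k(K^{(x)};{\mathbb F})}{N^k(\log N)^{m-1}}\toP\frac{e_k}{(k+1)!\,m!\,(m-1)!}\cdot\frac{(1-x)^{k+1}}{x}.
$$
\end{theorem}

For instance, $b_1$ is asymptotic to $(1-x)^2N\log^2N/(12x)$.

\medskip
\proof
The stopping time $t$ converges in probability to $-\log(1-x)$. We condition on it, and treat it as a deterministic sequence with this limit. The last vertex is isolated and can be discarded. The other $n:=\lfloor xN\rfloor-1$ occupied vertices have independent weights with density $e^{-u}/(1-e^{-t})$ on $[0,t]$. The weights of larger sets are unaffected.

Let $a_\tau:=t-T(\tau)$ be the age of $\tau$, with $a_\varnothing=t$. For an occupied $\sigma$ put
$$
Y(\sigma):=\prod_{\varnothing\neq\tau\subseteq\sigma}a_\tau .
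$$
Say that a $k$-dimensional face $\sigma$ {\it leads} an occupied coface $\sigma+v$ if it has strictly the smallest $Y$ among the facets of $\sigma+v$. Let $U$ be the number of $k$-faces which lead no coface, and $I$ the number which have no coface. Choosing one coface for each leading face gives a triangular system of boundaries. On the other hand, no boundary involves a face without cofaces, and the boundary map on the $k$-faces has rank at most $\binom Nk$. So for every field
\begin{equation}\label{IU}
I-\binom Nk\leq b_k\leq U.
\end{equation}

For a given $(k+1)$-set $\sigma$, being occupied means that the vector $a=(a_\tau)_{\varnothing\neq\tau\subseteq\sigma}$ lies in the region $\Delta\subset[0,t]^m$ where ages decrease under inclusion. The map from weights to ages is triangular with unit Jacobian. So the density of $a$ on $\Delta$ is bounded, and tends to $((1-x)/x)^{k+1}$ as $a\to0$ and $N\to\infty$.

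Given $a$, the outside vertices $v$ act independently. Let $p$ be the conditional probability that $\sigma+v$ is occupied, and $p'$ the probability that in addition $\sigma$ leads it. Occupation requires $\omega_{\tau+v}\leq a_\tau$ for all $\tau\subseteq\sigma$, so $p'\leq p\leq Y:=Y(\sigma)$. Splitting a chain at the place where $v$ is added gives
\begin{equation}\label{cone}
a_{\tau+v}\geq\min_{\tau'\subseteq\tau}\Big(a_{\tau'}-\sum_{\tau'\subseteq\pi\subseteq\tau}\omega_{\pi+v}\Big).
\end{equation}

\paragraph{The main contribution.}
The product of $m$ independent uniform variables has density $|\log u|^{m-1}/(m-1)!$. Hence for fixed $b>0$
\begin{equation}\label{int}
\int_{[0,t]^m}e^{-bnY}\,{\rm d}a\sim\frac{(\log n)^{m-1}}{(m-1)!\,bn},
\end{equation}
and by symmetry $\Delta$ carries the fraction $e_k/m!$ of this integral. Call $a$ {\it generic} if no two of the $m+1$ ages, including $a_\varnothing$, are within a factor $\log n$ of each other. The integral is concentrated on $Y=n^{-1+o(1)}$. Given such $Y$, the numbers $\log(t/a_\tau)$ are uniform on a simplex with sum asymptotic to $\log n$. So the nongeneric points make a negligible contribution to (\ref{int}).

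Let $a\in\Delta$ be generic and $\theta=(\log n)^{-1/2}$. If $\omega_{\tau+v}\leq(1-\theta)a_\tau$ for all $\tau\subseteq\sigma$, then (\ref{cone}) gives $a_{\tau+v}\geq(\theta-m\theta^2)a_\tau>\theta^2a_\tau$. This exceeds $a_{\tau+u}$ for every $u\in\sigma\setminus\tau$, so $\sigma+v$ is occupied and is led by $\sigma$. Thus $p\sim p'\sim Y$ uniformly on the generic set. By (\ref{int}), the mean contribution of the generic faces to each of $I$ and $U$ is asymptotic to
$$
\mu_N:=\binom n{k+1}\left(\frac{1-x}x\right)^{k+1}\frac{e_k}{m!}\,\frac{(\log n)^{m-1}}{(m-1)!\,n},
$$
which agrees with the expression in the theorem.

\paragraph{The nongeneric faces.}
For $u\in\sigma$ and $\tau\subseteq\sigma$ put
$$
\delta_u:=\max_{\pi\subseteq\sigma-u}\left(1-\frac{a_{\pi+u}}{a_\pi}\right),\qquad\delta_\tau:=\min_{u\in\tau}\delta_u,\qquad V:=\prod_{\varnothing\neq\tau\subseteq\sigma}a_\tau\delta_\tau,
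$$
with $\delta_\varnothing=1$. Suppose that $\omega_{\tau+v}\leq4^{-k-1}a_\tau\delta_{\sigma\setminus\tau}$ for all $\tau\subseteq\sigma$. By (\ref{cone}), $a_{\sigma+v}>0$, and $a_{\tau+v}\geq(1-2^{-k-2}\delta_u)a_\tau$ for $\tau\subseteq\sigma-u$. Taking products over the $2^k$ sets $\tau\subseteq\sigma-u$,
$$
\prod a_{\tau+v}>(1-\delta_u)\prod a_\tau\geq\prod a_{\tau+u}.
$$
That is, $Y(\sigma-u+v)>Y(\sigma)$ for every $u$. Therefore $p'\geq c_0V$ on $\Delta$, and we need to show that the integral of $e^{-c_0nV}$ over the nongeneric part of $\Delta$ is $o(n^{-1}(\log n)^{m-1})$. Where all $\delta_u\geq1/2$ we have $V\geq2^{-m}Y$, and this was seen above.

Suppose instead that $S=\{u:\delta_u<1/2\}$ has $j\geq1$ elements. Then $a_\tau\asymp a_{\tau\setminus S}$ for all $\tau$. Split this region into cells by fixing the dyadic orders of the parameters $\delta_u$, $u\in S$, and $a_\tau/t$, $\varnothing\neq\tau\subseteq\sigma\setminus S$. The number of parameters is
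$$
j+2^{k+1-j}-1\leq2^k\leq m-1.
$$
On a cell $V\asymp2^{-i}$, where the integer $i$ is strictly increasing in each dyadic exponent and is at least as large as each of them. So $O((i+1)^{m-2})$ cells correspond to a given $i$.

Within a cell, given the ages of the proper subsets of $\tau$, the age $a_\tau$ is confined to an interval of length $O(a_\tau\delta_\tau)$. This is clear if $\tau$ misses $S$. Otherwise it follows from $(1-\delta_u)a_{\tau-u}\leq a_\tau\leq a_{\tau-u}$ for $u\in\tau\cap S$. Hence the cell has volume $O(2^{-i})$, and the integral is at most
$$
C\sum_{i\geq0}(i+1)^{m-2}\,2^{-i}\exp(-c_0n2^{-i})=O\big(n^{-1}(\log n)^{m-2}\big).
$$
We conclude that $\me[U]\sim\mu_N$.

\paragraph{Concentration.}
Let $\zeta=n^{-1}\log^2n$, and let $I'$ count the generic faces with $Y\leq\zeta$ that have no coface. Then $I'\leq I\leq U$ and $\me[I']\sim\mu_N$.

For disjoint $\sigma,\sigma'$ the age vectors are independent. Given them, with $Y(\sigma),Y(\sigma')\leq\zeta$, an outside vertex forms a coface of both with probability at most $\zeta^2=o(1/n)$. So the conditional probability that neither face has a coface is at most $1+o(1)$ times the product of the two separate probabilities. The disjoint pairs therefore contribute at most $(1+o(1))\mu_N^2$ to $\me[I'^2]$.

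Next let $\sigma\neq\sigma'$ and $\pi=\sigma\cap\sigma'\neq\varnothing$. If boundedly many ages have a bounded joint density, the probability that they are positive with product at most $u$ is $O(u^{9/10})$, by Markov's inequality. So $\sigma$ is occupied with $Y(\sigma)\leq\zeta$ with probability $O(\zeta^{9/10})$. Given the weights in $\sigma$, the same event for $\sigma'$ has probability at most
$$
\min\big\{Y(\pi),\ C(\zeta/Y(\pi))^{9/10}\big\}=O(\zeta^{1/3}),
$$
where the first bound comes from occupying $\pi+v$ for one $v\in\sigma'\setminus\sigma$. The overlapping pairs contribute $O(n^{2k+1}\zeta^{9/10+1/3})=o(\mu_N^2)$, and the diagonal contributes $O(\mu_N)=o(\mu_N^2)$.

Thus $I'/\mu_N\toP1$. Since $\me[U-I']=o(\mu_N)$, also $U/\mu_N\toP1$. As $\binom Nk=o(\mu_N)$, the assertion follows from (\ref{IU}).
\qed

\end{document}
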